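\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,framed}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{RHP}{Riemann-Hilbert Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\vk}{\varkappa}
\newcommand{\vt}{\vartheta}
\newcommand{\bp}{\begin{pmatrix}}
\newcommand{\ep}{\end{pmatrix}}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[Connection formulae in the hyperelliptic sectors]{Connection formulae for the radial Toda equations of type $A_n$: the hyperelliptic sectors}
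\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the connection problem for the generic complex solution of the radial Toda equation of type $A_n$, for every $n$ and every choice of signs, in all directions at $x=\infty$ except a discrete set of critical rays. Between two critical rays the solution is given, up to $\O(x^{-1})$, by theta functions of a curve of genus $n$. We prove that this curve is unique and does not degenerate inside the sector. We compute the phase shift explicitly, both from the monodromy data and from the behavior at $x=0$. For even $n$ this gives the large $x$ asymptotics of almost all real solutions of the tt*-Toda equation. The Riemann-Hilbert problem used in the proof is $2\times2$ for every $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

The papers \cite{GIKMO1,GIKMO2} of Guest, Its, Kosmakov, Miyahara and Odoi concern the radial Toda equations of type $A_n$. We write these with arbitrary signs $\epsilon_j=\pm1$:
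\begin{equation}\label{toda}
(w_j)_{xx}+\frac1x(w_j)_x=2\epsilon_{j+1}e^{2(w_{j+1}-w_j)}-2\epsilon_je^{2(w_j-w_{j-1})},\qquad \sum_{j=0}^nw_j=0 .
\end{equation}
Here $w_j$ and $\epsilon_j$ have period $N=n+1\ge2$ in $j$. The radial Toda equation proper has all $\epsilon_j=1$, and the tt*-Toda equation of Cecotti and Vafa has all $\epsilon_j=-1$. The partner equation of \cite{GIKMO2} is the case $(\epsilon_0,\epsilon_1,\epsilon_2)=(1,-1,-1)$, $w=(v_0,0,-v_0)$. We allow complex solutions, and we do not require the anti-symmetry $w_j+w_{n-j}=0$.

The goal announced in \cite{GIKMO1} is to connect the behavior at $x=0$ and $x=\infty$ of the general solution of the tt*-Toda equation. The obstacle is that the generic solution is singular near infinity. Both \cite{GIKMO1} and \cite{GIKMO2} treat $n=2$, with signs for which the large $x$ asymptotics is trigonometric.

For $n=1$, and for anti-symmetric solutions with $n=2$, equation \eqref{toda} is a third Painlev\'e equation. Its generic solution has trigonometric asymptotics on certain rays \cite{FIKN,KV} and elliptic asymptotics of Boutroux type between them. The elliptic formulae are due to Novokshenov \cite[Chapter 16]{FIKN} and Shimomura \cite{Sh}. For general $n$, connection formulae have been obtained for special families of solutions which decay at infinity \cite{TW,GIL}; see also \cite{GGH}. Takasaki and Nakatsu \cite{TN} related \eqref{toda} to modulated finite-gap solutions on the $SU(N)$ Seiberg-Witten curves. Their multiscale analysis is formal and does not determine the phase.

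In this paper we obtain the connection formulae for the generic solution, for all $n$, in the sectors where the full genus $n$ appears.

Equation \eqref{toda} is an isomonodromy equation, so $e^{2(w_j-w_{j-1})}$ and $(w_j)_x$ continue meromorphically to the universal covering of $\C^*$ \cite{Miwa,Palmer}. Their poles are the \emph{singularities} of $w$. Put $\epsilon=\epsilon_0\cdots\epsilon_n$. The \emph{critical rays} are $\arg x=\pi m/(2N)$, where $m\in\Z$ and $(-1)^m=\epsilon$. The sectors between them are
\begin{equation}\label{sector}
|\vt|<\frac\pi2,\qquad \vt=N\arg x-\frac{\pi k}2,\qquad k\in\Z,\quad(-1)^k=-\epsilon .
\end{equation}
Consider the curves
\begin{equation}\label{curve}
\Sigma:\quad z-z^{-1}=P(y),\qquad P(y)=e^{-i\vt}\left(y^N+p_2y^{N-2}+\dots+p_N\right).
\end{equation}

\begin{thm}\label{result 1}
For each $\vt\in(-\frac\pi2,\frac\pi2)$ there is exactly one polynomial $P$ of the form \eqref{curve} such that $P^2+4$ has simple zeros and all periods of $y\,dz/z$ on $\Sigma$ are purely imaginary. It depends real-analytically on $\vt$. The set $P^{-1}([-2i,2i])$ consists of $N$ disjoint arcs $B_1,\dots,B_N$. Along $B_r$ the function $\Im y$ increases strictly, from an endpoint $e_r^-$ in the lower half plane to an endpoint $e_r^+$ in the upper half plane.
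\end{thm}

We call this $\Sigma$, which has genus $n$, the Boutroux curve. We call the $B_r$ bands, and number them from right to left. The first sheet of $\Sigma$ is $|z|>1$. For $1\le r\le n$, let $\ell_r$ be the path from $e_r^-$ to $e_{r+1}^+$ which follows the left bank of $B_r$, the real axis, and the right bank of $B_{r+1}$. The cycle $\mathbf a_r$ follows $\ell_r$ on the first sheet and returns on the second. The cycle $\mathbf b_r$ encircles $B_1\cup\ell_1\cup\dots\cup\ell_{r-1}\cup B_r$ counterclockwise on the first sheet.

Let $du$ be the vector of $\mathbf a$-normalized holomorphic differentials, $\tau$ its matrix of $\mathbf b$-periods, and $\Theta(v)=\sum_{l\in\Z^n}e^{\pi i\,l\cdot\tau l+2\pi i\,l\cdot v}$. Taking the limit on the first sheet, put
\[
V=2\lim_{y\to\infty}y^2\frac{du}{dy},\qquad U=\Big(\frac1N,\frac2N,\dots,\frac nN\Big).
\]

In section \ref{direct} we attach to every solution of \eqref{toda} a sequence of first integrals $c_m$, $(-1)^m=\epsilon$, which are its monodromy data. The asymptotics involves their Toeplitz determinants
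\[
T_r^{(m)}=\det\big(c_{m+2(a-b)}\big)_{a,b=1}^r,\qquad T_0^{(m)}=1 .
\]
Our main result is the following theorem, together with Theorem \ref{result 3}.

\begin{thm}\label{result 2}
Fix a sector \eqref{sector}. Let $w$ be a solution of \eqref{toda} such that
\begin{equation}\label{generic}
T_r^{(k-1)}\,T_r^{(k+1)}\ne0,\qquad 1\le r\le N .
\end{equation}
Define $\Delta,\Delta'\in(\C^*)^n$ by
\begin{equation}\label{Delta}
\Delta_r=\frac{\big(T_r^{(k-1)}\big)^2}{T_{r-1}^{(k-1)}\,T_{r+1}^{(k-1)}},\qquad
\Delta_r'=(-1)^r\,\frac{T_r^{(k-1)}}{T_r^{(k+1)}},
\end{equation}
and, with any branches of the componentwise logarithms, put
\begin{equation}\label{phase}
\theta_j=\Theta(v_j),\qquad v_j=|x|\,V+jU+\frac{\tau\ln\Delta+\ln\Delta'}{2\pi i}.
\end{equation}
Fix $\delta_0>0$. Suppose that $|x|$ is sufficiently large, that $|\vt|\le\frac\pi2-\delta_0$, and that every $v_j$ has distance at least $\delta_0$ from the zero set of $\Theta$. Then $x$ is not a singularity of $w$, and uniformly in such $x$,
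\begin{align}
\epsilon_je^{2(w_j-w_{j-1})}&=e^{i\pi(1-k)/N}\,\frac{\theta_{j+1}\theta_{j-1}}{\theta_j^2}+\O(x^{-1}),\label{as1}\\
e^{i\arg x}\,(w_j)_x&=\frac12\,\partial_V\ln\frac{\theta_{j+1}}{\theta_j}+\O(x^{-1}).\label{as2}
\end{align}
Here $\partial_V$ differentiates $\Theta$ in the direction $V$.
\end{thm}

\begin{thm}\label{result 3}
Suppose that $w_j=\gamma_j\ln x+\rho_j+o(1)$ as $x\to0^+$, with $\Re(\gamma_j-\gamma_{j-1})>-1$ for all $j$. Put $\sigma_j=(j+\frac12+\gamma_j)/N$ for $j\in\Z$, and
\[
\nu_j=\epsilon_1\cdots\epsilon_j\,N^{2\gamma_j}e^{2\rho_j}\prod_{l=1}^{n}\Gamma(\sigma_j-\sigma_{j-l})^2,\qquad 0\le j\le n .
\]
Then
\begin{equation}\label{connection}
T_r^{(m)}=\sum_{\substack{I\subset\{0,\dots,n\}\\|I|=r}}\ \prod_{j\in I}\nu_je^{i\pi m\sigma_j}\prod_{\substack{j,l\in I\\ j<l}}4\sin^2\pi(\sigma_j-\sigma_l).
\end{equation}
For arbitrary solutions, the $T_r^{(m)}$, $1\le r\le N$, are entire functions of the Cauchy data at any fixed $x_0>0$, and none vanishes identically. If $\epsilon_j=\epsilon_{-j}$ for all $j$, none vanishes identically on the anti-symmetric Cauchy data.
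\end{thm}

Thus almost every solution satisfies \eqref{generic} in all sectors at once. When $\epsilon=-1$, the positive real axis is the bisector of the sector $k=0$. A nonzero entire function is nonzero at almost all real points, so we obtain the following.

\begin{cor}
Let $n$ be even. For almost all real Cauchy data, and for almost all real anti-symmetric Cauchy data, the solution of the tt*-Toda equation of type $A_n$, continued meromorphically through its singularities, has the asymptotics of Theorem \ref{result 2} with $k=\vt=0$ as $x\to+\infty$.
\end{cor}

\begin{rem}
The Desnanot-Jacobi identity reads
\[
T_r^{(m+2)}T_r^{(m-2)}=\big(T_r^{(m)}\big)^2-T_{r-1}^{(m)}T_{r+1}^{(m)},\qquad 1\le r\le N,
\]
where $T_{N+1}^{(m)}=0$ by section \ref{data}. It expresses the data of one sector rationally through those of the next, and so gives the connection formulae between different sectors at infinity.
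\end{rem}

\begin{rem}
The vector $V$ is tangent to the Abel image of $\Sigma$, so $\Theta$ does not vanish identically on any line with direction $V$ \cite[Proposition 8.6]{SW}. By compactness, the proportion of a given ray excluded in Theorem \ref{result 2} tends to $0$ with $\delta_0$. As a check on \eqref{connection}, take $n=2$, $\epsilon_j=1$ and $w=(w_0,0,-w_0)$. Then $(T_1^{(0)})^2/T_2^{(0)}$ is the quantity $e^{2\pi X}$ of \cite[Theorem 1.1]{GIKMO1}.
\end{rem}

We do not treat the solutions which violate \eqref{generic}, nor the critical rays themselves. If $\epsilon=1$, as for the partner equation and for the tt*-Toda equation with odd $n$, the positive real axis is critical, and our results describe the sectors on either side of it.

The method differs from that of \cite{GIKMO1,GIKMO2}, where the Riemann-Hilbert problem has size $N$. We regard \eqref{toda} as an ordinary infinite Toda lattice whose momenta grow linearly along the lattice. Its spectral problem is a three-term recurrence. A finite continued fraction splits the connection matrix of this recurrence into $N$ elementary $2\times2$ factors, and each factor is placed on one band. The monotonicity in Theorem \ref{result 1} then gives all the inequalities needed for the Deift-Zhou method \cite{DZ}.

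Several tools are borrowed. The Hill determinants are those used for Baxter's equation in \cite{PG}. The continued fraction is a two-point Pad\'e fraction \cite{JT}. For deformation arguments for Boutroux curves see \cite{Ber}. The parametrices follow \cite{DKMVZ}.

\section{Direct Monodromy Problem}\label{direct}

\subsection{The Lax Pair}

Put $t=2N\ln(x/N)$ and, for $j\in\Z$,
\begin{equation}\label{flaschka}
A_j=\frac{x^2}{N^2}\,\epsilon_je^{2(w_j-w_{j-1})},\quad b_j=\frac{j+\frac12+x(w_j)_x}N,\quad h_0=\frac xNe^{2w_0},\quad h_j=A_jh_{j-1}.
\end{equation}
With a dot for $d/dt$, equation \eqref{toda} becomes
\[
\dot A_j=A_j(b_j-b_{j-1}),\qquad \dot b_j=A_{j+1}-A_j,\qquad \dot h_j=b_jh_j .
\]
Moreover $A_{j+N}=A_j$, $b_{j+N}=b_j+1$, $h_{j+N}=\epsilon e^th_j$ and $b_0+\dots+b_n=N/2$. The usual Lax pair of the Toda lattice is
\begin{equation}\label{lax}
f(j+1)+b_jf(j)+A_jf(j-1)=\lambda f(j),\qquad \dot f(j)=\tfrac\lambda2f(j)-A_jf(j-1).
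\end{equation}
For two solutions of \eqref{lax}, the Wronskian
\[
[f,g]=\big(f(j)g(j-1)-f(j-1)g(j)\big)/h_{j-1}
\]
is independent of $j$ and $t$.

\subsection{Canonical Solutions}

For an interval $I\subset\Z$, define the Hill determinant
\[
H_I(\lambda)=\sum_J\prod_{l\in J}\frac{-A_l}{(\lambda-b_l)(\lambda-b_{l-1})},
\]
where $J$ runs over the finite sets for which the pairs $\{l-1,l\}$, $l\in J$, are disjoint and contained in $I$. We have
\begin{equation}\label{hill}
|H_I-1|\le\exp\sum_{l\in I}\frac{|A_l|}{|\lambda-b_l||\lambda-b_{l-1}|}-1 .
\end{equation}
Put
\[
F_j=\frac{H_{(-\infty,j]}}{\prod_{l=j-n}^{j}\Gamma(\lambda-b_l)},\qquad G_j=\frac{H_{[j,\infty)}}{\prod_{l=j}^{j+n}\Gamma(b_l-\lambda)},
\]
\[
\psi(j)=e^{t\lambda/2}F_{j-1},\qquad \phi(j)=e^{-t\lambda/2}(-1)^jh_jG_{j+1},\qquad \xi=e^{i\pi\lambda}.
\]

\begin{prop}\label{canonical}
The sequences $\psi,\phi$ solve \eqref{lax}. They are entire of order at most $1$ in $\lambda$, and neither is the zero sequence for any $\lambda$. Moreover:
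\begin{enumerate}
\item The shift $(j,\lambda)\mapsto(j+N,\lambda+1)$ multiplies $\psi$ by $e^{t/2}$ and $\phi$ by $(-1)^N\epsilon e^{t/2}$.
\item $W=[\psi,\phi]$ is a linear combination of $\xi^{-N},\xi^{-N+2},\dots,\xi^N$. The coefficients of $\xi^{\pm N}$ are both equal to $-(2\pi)^{-N}$.
\item As $\lambda\to\infty$ along a non-real ray,
\[
F_{j-1}=(2\pi)^{-N/2}\lambda^je^{N\lambda-N\lambda\ln\lambda}\big(1+\O(\lambda^{-1})\big),\qquad
\frac{\phi(j)}W=\frac{h_j}{\psi(j+1)}\big(1+\O(\lambda^{-2})\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The zeros of the reciprocal Gamma functions cancel the poles of the Hill determinants, so $F_j,G_j$ are entire in $\lambda$ and in the $A_l,b_l$. By \eqref{hill}, $H_I$ is bounded outside small discs about the $b_l$. This and the maximum principle give the order. Expanding $H_I$ at the finite end of $I$ gives
\[
F_j=(\lambda-b_j)F_{j-1}-A_jF_{j-2},\qquad G_j=(b_j-\lambda)G_{j+1}-A_{j+1}G_{j+2},
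\]
which is the first equation of \eqref{lax}. By \eqref{hill}, $F_{-j}$ and $G_j$ are nonzero for large $j$, and they decay faster than any exponential.

The defect $D(j)=\dot\psi(j)-\frac\lambda2\psi(j)+A_j\psi(j-1)$ solves the recurrence, by the Toda equations. As $j\to-\infty$ we have $\psi(j-1)/\psi(j)\to0$. We also have $\dot F_j/F_j\to0$, because the sum of $N$ consecutive $\dot b_l$ vanishes. Hence $D(j)=o(\psi(j))$. Letting $j\to-\infty$ gives $[D,\psi]=0$, so $D$ is a multiple of $\psi$, and the multiple is $0$. For $\phi$ argue in the same way as $j\to+\infty$, using
\[
\dot\phi(j)/\phi(j)=b_j-\tfrac\lambda2+o(1),\qquad A_j\phi(j-1)/\phi(j)=\lambda-b_j+o(1).
\]

Statement (1) is immediate. Splitting $H_\Z$ at the pair $\{n,N\}$ gives
\[
W=(-1)^n\big(F_nG_N+A_NF_{n-1}G_{N+1}\big)=(-1)^nH_\Z\prod_{l=0}^n\frac{\sin\pi(\lambda-b_l)}\pi .
\]
Here $H_\Z$ has period $1$ and tends to $1$ as $\Im\lambda\to\pm\infty$. Since $W$ is entire and $b_0+\dots+b_n=N/2$, we get (2). On a non-real ray $H_I=1+\O(\lambda^{-1})$, so Stirling's formula gives the first part of (3). The second part follows from $\phi(j+1)/\phi(j)=\O(\lambda^{-1})$ and the definition of $W$.
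\end{proof}

\subsection{Monodromy Data}\label{data}

Near a zero of $W$, choose $j$ with $\psi(j)\neq0$. The solution $\phi-\frac{\phi(j)}{\psi(j)}\psi$ of the recurrence vanishes at the site $j$ and equals $h_{j-1}W/\psi(j)$ at the site $j-1$. It is therefore divisible by $W$. So the germ of $\phi(j)/\psi(j)$ modulo $W$ does not depend on the choice of $j$. By the second equation of \eqref{lax} it does not depend on $t$ either. We define
\begin{equation}\label{moments}
c_m=\sum_{\substack{W(\sigma)=0\\ \sigma\bmod\Z}}\ \res_{\lambda=\sigma}\ \frac{\xi^m\,\phi(j)}{W\,\psi(j)},\qquad(-1)^m=\epsilon .
\end{equation}
By Proposition \ref{canonical}, each residue is unchanged by $\sigma\mapsto\sigma+1$. The $c_m$ are first integrals of \eqref{toda}. They satisfy the linear recurrence of order $N$ whose coefficients are those of $W$, so $T_{N+1}^{(m)}=0$.

\begin{proof}[Proof of Theorem \ref{result 3}]
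As $x\to0$, the $A_j$ tend to $0$ like positive powers of $x$. Hence the $b_j$ converge, necessarily to $\sigma_j$. In the limit all $H_I$ equal $1$. So the zeros of $W$ modulo $\Z$ are $\sigma_0,\dots,\sigma_n$, and they are simple. In the same limit $W=(-1)^{j-1}F_{j-1}G_j$, and at $\lambda=\sigma_j$ we get
\[
W'=(-1)^jF_{j-1}G_{j+1},\qquad F_{j-1}=\prod_{l=1}^n\Gamma(\sigma_j-\sigma_{j-l})^{-1}.
\]
Since $e^{-t\sigma_j}h_j\to\epsilon_1\cdots\epsilon_jN^{2\gamma_j}e^{2\rho_j}$, it follows that $c_m=\sum_{j=0}^n\nu_je^{i\pi m\sigma_j}$. The Cauchy-Binet formula gives \eqref{connection}.

In general, \eqref{moments} is locally a sum of contour integrals which depend holomorphically on the Cauchy data, so $c_m$ is entire. Consider the power series solution with $\gamma_j=0$ and $\rho_j=(j-\frac n2)\rho$ for $0\le j\le n$. It is anti-symmetric if $\epsilon_j=\epsilon_{-j}$. For large real $\rho$, the term $I=\{N-r,\dots,n\}$ dominates in \eqref{connection}, so $T_r^{(m)}\ne0$.
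\end{proof}

\subsection{Factorization of the Monodromy Data}\label{factorization}

Fix $k$ as in \eqref{sector}, and put $f_0=e^{-i\pi k\lambda/2}\psi$ and $\tilde\phi=e^{i\pi k\lambda/2}\phi$. Let $\mathcal T_r$ be the span of $\xi^{-(N-r)},\xi^{-(N-r)+2},\dots,\xi^{N-r}$ for $0\le r\le N$, and let $\mathcal T_{N+1}=0$.

The germs of $\tilde\phi/f_0$ modulo $W$ are multiplied by $(-1)^n$ under $\lambda\mapsto\lambda+1$. By Hermite interpolation in $\xi^2$, there is a unique $W_1\in\mathcal T_1$ such that
\begin{equation}\label{f1}
f_1=(\tilde\phi+W_1f_0)/W
\end{equation}
is entire. The function $W_1$ is independent of $x$, and $[f_0,f_1]=1$.

We run a Euclidean algorithm on $W_0=W$ and $W_1$. Let $a_r^\pm$ be the coefficient of $\xi^{\mp(N-r)}$ in $W_r\in\mathcal T_r$. If $a_r^+a_r^-\ne0$, put
\[
\mu_r^\pm=\frac{a_{r-1}^\pm}{a_r^\pm},\qquad\beta_r=\mu_r^+\xi^{-1}+\mu_r^-\xi,\qquad W_{r+1}=\beta_rW_r-W_{r-1}\in\mathcal T_{r+1}.
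\]
Define also $K_{-1}=0$, $K_0=1$ and $K_r=\beta_rK_{r-1}-K_{r-2}$. The coefficient of $\xi^{\mp r}$ in $K_r$ is $\kappa_r^\pm=\mu_1^\pm\cdots\mu_r^\pm=a_0/a_r^\pm$, where $a_0=a_0^+=a_0^-$.

\begin{prop}\label{euclid}
Under \eqref{generic}, the algorithm runs through $r=1,\dots,N$. We have $\kappa_N^+=\kappa_N^-$, and
\[
\mu_r^-\mu_{r+1}^+=\Delta_r,\qquad \kappa_r^-/\kappa_r^+=\Delta_r',\qquad1\le r\le n .
\]
\end{prop}

\begin{proof}
Suppose that $W_r$ has been constructed. By induction, $W_r\equiv K_{r-1}W_1$ modulo $W$. Write $K_{r-1}=\sum_dK_{r-1,d}\,\xi^d$. For $l=-r,-r+2,\dots,r$, integrate $\xi^lW_r/W$ around a vertical period strip. Since $W_1\equiv-\xi^k\phi/\psi$ modulo $W$, we get
\[
2\pi i\,a_0\sum_dK_{r-1,d}\,c_{k+l+d}=\begin{cases}a_r^+,&l=-r,\\0,&|l|<r,\\-a_r^-,&l=r.\end{cases}
\]
These are $r+1$ equations for the $r$ coefficients of $K_{r-1}$. Omit the last or the first equation and multiply by the adjugate matrix. With $T_r^\pm=T_r^{(k\mp1)}$, this gives
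\[
2\pi i\,a_0\,\kappa_{r-1}^\pm T_r^\pm=\pm(-1)^{r-1}a_r^\pm\,T_{r-1}^\mp .
\]
Hence $a_r^\pm\ne0$, the algorithm continues, and
\[
2\pi i\,\kappa_{r-1}^\pm\kappa_r^\pm=\pm(-1)^{r-1}T_{r-1}^\mp/T_r^\pm .
\]
Dividing the two cases gives $\kappa_r^-/\kappa_r^+=(-1)^rT_r^+/T_r^-$ by induction. Then
\[
\mu_r^-\mu_{r+1}^+=\Big(\frac{\kappa_r^-}{\kappa_r^+}\Big)^2\frac{\kappa_r^+\kappa_{r+1}^+}{\kappa_{r-1}^-\kappa_r^-}=\frac{(T_r^+)^2}{T_{r-1}^+T_{r+1}^+}.
\]
Finally $W_N$ is a nonzero constant, so $\kappa_N^+=\kappa_N^-$.
\end{proof}

We now define further solutions of \eqref{lax}, entire of order at most $1$, by
\begin{equation}\label{three}
f_{r+1}=\beta_rf_r-f_{r-1},\qquad1\le r\le N .
\end{equation}
Induction gives $[f_r,f_{r+1}]=1$, $[f_0,f_{r+1}]=K_r$ and $\tilde\phi=W_rf_{r+1}-W_{r+1}f_r$. In particular,
\begin{equation}\label{left}
f_{N+1}=\tilde\phi/W_N,\qquad K_N=W/W_N,\qquad f_N=(f_0+K_{N-1}f_{N+1})/K_N .
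\end{equation}

\section{The Boutroux Curve}\label{boutroux}

In this section we prove Theorem \ref{result 1}. We write $y=s+i\eta$.

\subsection{A Class of Polynomials}

Let $\mathcal P$ be the set of pairs $(\vt,P)$ as in \eqref{curve}, with $|\vt|<\pi/2$, such that $s\mapsto\Re P(s+i\eta)$ has $N$ distinct real zeros for every $\eta\in\R$. For large $|\eta|$ this condition holds automatically, locally uniformly in $(\vt,P)$. Hence $\mathcal P$ is open.

For $(\vt,P)\in\mathcal P$, the set $\Re P=0$ consists of $N$ disjoint analytic graphs $\Gamma_1,\dots,\Gamma_N$ over the $\eta$-axis. They separate domains $D_0,\dots,D_N$, again numbered from right to left. We have $(-1)^r\Re P>0$ in $D_r$. By the Cauchy-Riemann equations, $(-1)^{r-1}\Im P$ increases from $-\infty$ to $\infty$ as we go up $\Gamma_r$. So $\Gamma_r$ contains one band $B_r$, parametrized from $e_r^-$ up to $e_r^+$ by
\[
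(-1)^{r-1}P=2i\sin\omega,\qquad|\omega|\le\pi/2 .
\]
In particular $P^2+4$ has simple zeros.

In $D_r$ put $L_r=\arcsinh((-1)^rP/2)$, with the principal branch. On the first sheet we have $dL_r=dz/z$ and $\Re L_r=\ln|z|>0$. On $\Gamma_r$,
\begin{equation}\label{Ljump}
\begin{gathered}
L_{r-1}=-L_r=i\omega\ \text{ on }B_r,\\
L_r=L_{r-1}-i\pi\ \text{ above }e_r^+,\qquad L_r=L_{r-1}+i\pi\ \text{ below }e_r^- .
\end{gathered}
\end{equation}
Taking $\ell_r$ to be any path in $D_r$ from $e_r^-$ to $e_{r+1}^+$, put
\[
\alpha_r=\int_{B_r}\eta\,d\omega\quad(1\le r\le N),\qquad g_r=\Re\int_{\ell_r}y\,dL_r\quad(1\le r\le n).
\]
Then $\sum\alpha_r=0$, because $P$ has no term $y^{N-1}$. The numbers $-2\alpha_r$ and $2g_r$, $r\le n$, are the real parts of the periods of $y\,dz/z$ over a homology basis.

\begin{lem}\label{apriori}
If $|\vt|<\pi/2$, $P^2+4$ has simple zeros and $y\,dz/z$ has imaginary periods, then $(\vt,P)\in\mathcal P$.
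\end{lem}

\begin{proof}
Call a continuous curve $y(a)$, $a\in\R$, with $P(y(a))=ia$ a lift. The part $a=2\sin\omega$ of a lift is covered by a cycle on $\Sigma$ with period $2i\int y\,d\omega$, so $\Im y$ has mean zero there. Since $\Re P$ has only finitely many real zeros, $\Im y$ takes both signs.

Choose $N$ lifts which list the roots of $P-ia$ with multiplicity. If $m$ of them pass through a point, then the restriction of $\Re P$ to the horizontal line through it vanishes there to order at least $m$. So the $N$ lifts meet any horizontal line at most $N$ times in total. Therefore each meets $\R$ exactly once, and its ends lie in opposite half planes. The ends go to infinity in non-real directions, as $\cos\vt\neq0$. Hence each lift meets every horizontal line, and by the count it does so exactly once. Thus $\Im y$ is strictly monotone on each lift.

Suppose that $m\ge2$ lifts meet at a point. The $m$ incoming and $m$ outgoing arcs alternate around it, and any matching of them gives another admissible choice of lifts. Monotonicity for all these choices puts the incoming arcs on one side of a horizontal line and the outgoing arcs on the other. This contradicts the alternation. So the lifts are disjoint.
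\end{proof}

\subsection{Existence and Uniqueness}

Let $\mathcal S\subset\mathcal P$ be the set where all $\alpha_r=0$ and all $g_r\ge0$. On $\mathcal S$ each band crosses $\R$ at an interior point $s_r$. By Lemma \ref{apriori}, Theorem \ref{result 1} is the case $g=0$ of the next statement.

\begin{prop}
The map $(\vt,g):\mathcal S\to(-\frac\pi2,\frac\pi2)\times[0,\infty)^n$ is bijective, with real-analytic inverse.
\end{prop}

\begin{proof}
\emph{Step 1: local invertibility.} At fixed $\vt$ and $z$, the variation of $y\,dz/z$ is $-\delta P\,dy/\sqrt{P^2+4}$, with $\deg\delta P\le N-2$. This is a holomorphic differential, and it vanishes if its periods are imaginary. So $\vt,\alpha_1,\dots,\alpha_n,g_1,\dots,g_n$ are local real-analytic coordinates on $\mathcal P$.

\emph{Step 2: an estimate.} Let $(\vt,P)\in\mathcal P$ have all $\alpha_r=0$, and suppose that the largest modulus $M$ of a root of $P$ is at least $2$. Each band contains one root. It has diameter $\O(1)$, since the set $|P|\le2$ lies within distance $2$ of the roots. The roots have sum zero, so
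\[
M-\O(1)\le s_1-s_N\le2M+\O(1).
\]
Take $\ell_r$ along the bands and the real axis, and integrate by parts. We have $\Re L_r=\ln^+|P|+\O(1)$, and the integral of $\big|\ln|P(s)/M^N|\big|$ over $[s_N,s_1]$ is $\O(M)$. Hence
\begin{equation}\label{gest}
g_r=\int_{s_{r+1}}^{s_r}\Re L_r\,ds+\O(M)=N(s_r-s_{r+1})\ln M+\O(M).
\end{equation}
Summing over $r$, we see that $P$ is bounded when $g$ is bounded.

\emph{Step 3: properness.} It remains to show that a limit $(\vt,P)$ of points of $\mathcal S$, with $|\vt|<\pi/2$, lies in $\mathcal P$. Parametrize $\Gamma_r$ by $(-1)^{r-1}P=ia$. Continuous branches of roots are equicontinuous, so we may assume that these curves converge locally uniformly. On each limit curve $\eta$ is nondecreasing. It is strictly increasing, since $\Re P$ has finitely many zeros on a horizontal line. As $\alpha_r=0$, we still have $\Im e_r^-<0<\Im e_r^+$.

If $(\vt,P)\notin\mathcal P$, then some $\Gamma_r$ and $\Gamma_{r+1}$ meet in the limit at a point $y_0$, where their parameters are $a_0$ and $-a_0$. If $|a_0|\ge2$, then $y_0$ lies both above and below the real axis, which is impossible. So $y_0$ is interior to both bands. Before the limit, let $\ell_r$ follow the two bands and cross horizontally at height $\Im y_0$. The horizontal piece contributes $o(1)$, and therefore
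\[
g_r\to\int_{e_r^-}^{y_0}\eta\,d\omega-\int_{y_0}^{e_{r+1}^+}\eta\,d\omega .
\]
On each band $\eta$ is strictly increasing with mean zero. So the first integral is negative and the second is positive. This contradicts $g_r\ge0$.

\emph{Step 4: the degree.} The map is thus a finite covering of a convex set, and we must show that it has exactly one sheet. Take $\vt=0$ and write the roots of $P$ as $\Lambda y_r$, with $\Lambda$ large and $\sum y_r=0$. Put $y_r^0=\frac{N+1}2-r$.

The polynomial with $y_r=y_r^0$ lies in $\mathcal P$, because for $\eta\ne0$ the function $\arg P(s+i\eta)$ is strictly monotone with total variation $N\pi$. It has $\alpha_r=0$ by symmetry and $g_r>0$ by \eqref{gest}. So $\mathcal S$ is not empty.

The set $\mathcal P$ is open and invariant under positive scaling of the roots. So it contains all $P$ with $(y_r)$ in a small ball about $(y_r^0)$, independent of $\Lambda$. Uniformly on this ball, as $\Lambda\to\infty$,
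\[
\frac1{\pi\Lambda}\int_{B_r}y\,d\omega\to y_r,\qquad\frac1{N\Lambda\ln\Lambda}\int_{\ell_r}y\,dL_r\to y_r-y_{r+1}.
\]
The second limit follows by integration by parts, as in Step 2. These functions are holomorphic in $(y_r)$. So on a smaller ball the rescaled map $(\alpha,g)$ converges in $C^1$ to the injective linear map $(\Im y_r,\,\Re(y_r-y_{r+1}))$, and it is injective there for large $\Lambda$.

Now consider any point of $\mathcal S$ with $\vt=0$ and all $g_r=N\Lambda\ln\Lambda$. By Step 2, $M\ln M\asymp\Lambda\ln\Lambda$ and $(s_r-s_{r+1})/\Lambda\to1$. So $(y_r)$ lies in the smaller ball when $\Lambda$ is large, and this fiber has at most one point.
\end{proof}

\section{Inverse Monodromy Problem and Asymptotics near $x=\infty$}

We now prove Theorem \ref{result 2}. Let $P$ be given by Theorem \ref{result 1}, and put
\[
\vk=|x|/N,\qquad\lambda=\vk y .
\]
The geometric objects below depend continuously on $\vt$, and estimates for $\vk\to\infty$ are uniform in $|\vt|\le\frac\pi2-\delta_0$. Until the last paragraph we assume that $x$ is not a singularity.

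\subsection{Phase Functions and Contour}

Let $I_r$ be the primitive of $y\,dL_r$ in $D_r$ fixed by $I_0(e_1^+)=0$ and by $I_r=-I_{r-1}$ on $B_r$. Since the periods are imaginary,
\[
I_{r-1}(e_r^\pm)=i\Omega_r^\pm,\qquad\Omega_r^\pm\in\R .
\]
Across $\Gamma_r$ we have $I_r=I_{r-1}-2i\Omega_r^+$ above the band and $I_r=I_{r-1}-2i\Omega_r^-$ below it. Hence
\begin{equation}\label{periods}
\oint_{\mathbf a_r}y\frac{dz}z=2i(\Omega_r^-+\Omega_{r+1}^+),\qquad\oint_{\mathbf b_r}y\frac{dz}z=2i\sum_{l\le r}(\Omega_l^+-\Omega_l^-).
\end{equation}
Also $\sum_{l\le N}(\Omega_l^+-\Omega_l^-)=0$, because $y\,dz/z=(N+\O(y^{-2}))\,dy$ has no residue at infinity.

Put $S_r=yL_r-I_r$, so that $S_r'=L_r$. The values of $S_r$ on the left bank of $B_r$ and of $S_{r-1}$ on the right bank are opposite. Let $\mathbb H^\pm$ be the half plane $\pm\eta>0$ with the bands removed. By \eqref{Ljump}, $S_r$ continues analytically from $D_r\cap\mathbb H^\pm$ to $\mathbb H^\pm$, where
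\begin{equation}\label{S}
S_r-S_{r-1}=\mp i\pi y+2i\Omega_r^\pm,\qquad S_0=Ny\ln y-Ny-i\vt y+\mathrm{const}+\O(y^{-1}).
\end{equation}
On $\mathbb H^\pm$ define
\[
\zeta_r^\pm=\frac{S_r+S_{r-1}}2=\int_{e_r^\pm}^y\Big(L_{r-1}\mp\frac{i\pi}2\Big)dy,\qquad\chi=\frac12-\frac{\Re S_0}{\pi|\eta|}.
\]
The function $\zeta_r^\pm$ takes opposite values on the two banks of $B_r$, and
\begin{equation}\label{chi}
\Re\zeta_r^\pm=\pi|\eta|(r-\chi),\qquad\partial_s\Re\zeta_r^\pm=\ln|z|>0 .
\end{equation}
Along the right bank of $B_r$, which is a graph over the $\eta$-axis, \eqref{Ljump} gives $d\Re\zeta_r^\pm/d\eta=\pm\frac\pi2-\omega$. Therefore
\begin{equation}\label{bandsign}
\Re\zeta_r^\pm=\Re S_{r-1}+\tfrac\pi2|\eta|<0\quad\text{on the right bank of }B_r\setminus\{e_r^+,e_r^-\},
\end{equation}
including the point $s_r$.

A horizontal line $\eta\neq0$ is cut into intervals by the bands which meet it. By \eqref{chi}, $\chi$ decreases strictly on each interval, and $\chi\to\mp\infty$ as $s\to\pm\infty$. By \eqref{bandsign}, $\chi\ge r$ on the right bank of $B_r$ and $\chi\le r$ on its left bank. So for each $a\in\R\setminus\Z$ the line has exactly one point with $\chi=a$ which is to the left of those bands with $r<a$ and to the right of those with $r>a$. By the implicit function theorem these points form analytic graphs $\mathcal G_a^\pm\subset\mathbb H^\pm$ over $\pm\eta>0$. Their slopes are bounded away from the real axis, since $\Im S_0'$ is bounded and $\Re S_0'=\ln|z|$ is bounded below on them.

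The \emph{right lip} at $e_r^\pm$ runs horizontally from $e_r^\pm$ to $\mathcal G^\pm_{r-1/3}$, and then along this curve to infinity. The \emph{left lip} does the same with $\mathcal G^\pm_{r+1/3}$. The two lips bound a lens $C_r^\pm$. The closed lenses are disjoint and meet the bands only at their vertices $e_r^\pm$. The rest of the plane, with the bands removed, consists of domains $\hat D_0,\dots,\hat D_N$, where $\hat D_r\cap\R=D_r\cap\R$.

By \eqref{chi},
\begin{equation}\label{lipsign}
\Re\zeta_r^\pm>0\ \text{ on the right lip},\qquad\Re\zeta_r^\pm<0\ \text{ on the left lip},
\end{equation}
and $|\Re\zeta_r^\pm|=\pi|\eta|/3$ on their unbounded parts. Near $e=e_r^\pm$ the band is not horizontal, so $|\Re\zeta_r^\pm|\asymp|y-e|^{3/2}$ on the band and on both lips.

\subsection{$Y$-problem}

Fix $0\le j\le N$ and let $\mathbf f_r=(f_r(j),f_r(j-1))^T$. With $\sigma_3=\diag(1,-1)$, define
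\[
Y(y)=\begin{cases}(\mathbf f_r,\ \mathbf f_{r+1})\,e^{\vk S_r\sigma_3},&y\in\hat D_r,\\
(\mathbf f_{r-1},\ \mathbf f_{r+1}/\beta_r)\,e^{\vk S_{r-1}\sigma_3},&y\in C_r^\pm .\end{cases}
\]
Put $m_r^\pm=\mu_r^\pm e^{-2i\vk\Omega_r^\pm}$, whose modulus is independent of $x$. By \eqref{S}, on $\mathbb H^\pm$ we have
\[
\tilde m_r^\pm:=\beta_r\,e^{\vk(S_{r-1}-S_r)}=m_r^\pm\big(1+\O(e^{-2\pi\vk|\eta|})\big).
\]
In particular $\beta_r$ has no zeros in the lenses when $\vk$ is large. By \eqref{three}, $Y$ satisfies the first two conditions of the following problem.

\begin{framed}
\begin{RHP}\label{YRHP}
Find a $2\times2$ matrix-valued function $Y$ with the following properties.
\begin{itemize}
\item $Y$ is holomorphic off the bands and lips, and continuous up to them.
\item $Y_{\rm left}=Y_{\rm right}\,G_Y$. With $\zeta=\zeta_r^\pm$ and $\tilde m=\tilde m_r^\pm$, the matrix $G_Y$ on $B_r$, on the right lip and on the left lip is, respectively,
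\[
\bp0&-1\\1&\tilde me^{2\vk\zeta}\ep,\qquad\bp1&-\tilde m^{-1}e^{-2\vk\zeta}\\0&1\ep,\qquad\bp\tilde m^{-1}&0\\e^{2\vk\zeta}&\tilde m\ep .
\]
The order from right to left is $\hat D_{r-1},C_r^\pm,\hat D_r$. On $B_r$, $\zeta$ is taken from the right bank.
\item $Y(y)\,y^{-j\sigma_3}\to I$ as $y\to\infty$ in $\hat D_0$.
\end{itemize}
\end{RHP}
\end{framed}

We shall construct a solution $\hat Y$, and then show that $Y\hat Y^{-1}$ is constant.

\subsection{Global Parametrix}

We look for $Y^D$ with jump $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on the bands, jump $(m_r^\pm)^{-\sigma_3}$ on the left lips, and no other jumps.

Push $\ell_r$ slightly into $\hat D_r$, and let $\mathcal C$ be the simple arc $B_1\cup\ell_1\cup\dots\cup\ell_n\cup B_N$. Its $+$ side consists of the left banks of the bands and the upper sides of the $\ell_r$. On $\C\setminus\mathcal C$, regarded as part of the first sheet, define
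\[
u(y)=\int_{e_1^+}^ydu,\qquad q(y)=\prod_{r=1}^N\Big(\frac{y-e_r^+}{y-e_r^-}\Big)^{1/4},\qquad q(\infty)=1 .
\]
Define $z^{1/N}=e^{(L_r\pm i\pi r)/N}$ in the part of $D_r$ above or below $\ell_r$; for $r=0,N$ the two signs agree. Then $z^{1/N}=e^{-i\vt/N}y\,(1+\O(y^{-2}))$, and
\begin{align*}
&u_++u_-=\e_1+\dots+\e_{r-1},&&q_+=iq_-,&&z_+^{1/N}z_-^{1/N}=e^{i\pi/N}&&\text{on }B_r,\\
&u_+-u_-=\tau\e_r,&&q_+=q_-,&&z_+^{1/N}=e^{2\pi ir/N}z_-^{1/N}&&\text{on }\ell_r,
\end{align*}
where the $\e_r$ are the coordinate vectors. Also $u=u_\infty-V/(2y)+\O(y^{-2})$.

Put $d_r^\pm=m_1^\pm\cdots m_r^\pm$. Then $d_0^\pm=1$, and $d_N^+=d_N^-$ by Proposition \ref{euclid} and the line after \eqref{periods}. Choose $\delta,\delta'\in\C^n$ with real parts in $[0,1)^n$ such that
\[
e^{2\pi i\delta_r}=m_r^-m_{r+1}^+,\qquad e^{2\pi i\delta_r'}=d_r^-/d_r^+ .
\]
The vectors $\delta,\delta'$ stay bounded as $x$ varies.

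\begin{lem}\label{recip}
We have $-2u_\infty\equiv U$ modulo $\Z^n$, and $\tau\delta+\delta'+jU\equiv v_j$ modulo $\Z^n+\tau\Z^n$.
\end{lem}

\begin{proof}
Let $\infty_1,\infty_2$ be the points at infinity of the two sheets. The differential $dz/(Nz)$ has residues $-1$ and $1$ there. By \eqref{Ljump}, its $\mathbf a$-periods vanish and its $\mathbf b$-periods are $2\pi iU$. The bilinear relation gives $U\equiv\int_{\infty_1}^{\infty_2}du=-2u_\infty$ modulo $\Z^n$, along a path through $e_1^+$ which avoids the $\mathbf a$-cycles.

The differential $y\,dz/z$ has principal part $N\,dy$ at $\infty_1$ and $-N\,dy$ at $\infty_2$. The bilinear relation gives
\[
\oint_{\mathbf b}y\frac{dz}z-\tau\oint_{\mathbf a}y\frac{dz}z=2\pi i\,NV .
\]
By Proposition \ref{euclid} and \eqref{periods}, modulo $2\pi i\Z^n$,
\[
2\pi i\,\delta\equiv\ln\Delta-\vk\oint_{\mathbf a}y\frac{dz}z,\qquad2\pi i\,\delta'\equiv\ln\Delta'+\vk\oint_{\mathbf b}y\frac{dz}z .
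\]
Since $N\vk=|x|$, the second claim follows.
\end{proof}

Theorem \ref{result 2} is unaffected if all $v_j$ are shifted by the same lattice vector. So we take $v_j=\tau\delta+\delta'+jU$. Put $q_1=\frac12(q+q^{-1})$, $q_2=\frac i2(q-q^{-1})$ and
\[
\mathcal F(v)=e^{2\pi i\delta\cdot v}\frac{\Theta(v+v_j)\,\Theta(0)}{\Theta(v)\,\Theta(v_j)},\qquad
\mathcal M=\bp q_1\mathcal F(u-u_\infty)&q_2\mathcal F(-u-u_\infty)\\-q_2\mathcal F(u+u_\infty)&q_1\mathcal F(-u+u_\infty)\ep .
\]

We check that the denominators cause no poles. The function $q^2$ is meromorphic on $\Sigma$ and changes sign with the sheet. The divisor of $q^2+1$ is $\mathcal D+\infty_2-\sum e_r^-$, with $\mathcal D$ effective of degree $n$. It contains no branch point and no pair of conjugate points, so it is non-special. It contains neither point at infinity, because $\sum(e_r^+-e_r^-)\ne0$.

The half periods $u(e_{r+1}^+)\equiv\frac12(\e_1+\dots+\e_r+\tau\e_r)$ are odd. So the vector of Riemann constants is $\sum u(e_r^+)\equiv\sum u(e_r^-)$; see \cite[VII.1]{FK}. By Abel's theorem, $u(\mathcal D)\equiv u_\infty+\sum u(e_r^-)$. By Riemann's theorem, the zero divisor of $\Theta(u-u_\infty)$ on $\Sigma$ is therefore $\mathcal D$. Hence $\Theta(0)\Theta(2u_\infty)\ne0$, and the zeros of the denominators in $\mathcal M$ are cancelled by those of $q_1$ and $q_2$.

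The shifts of $v$ by $\e_r$ and $\tau\e_r$ multiply $\mathcal F$ by $e^{2\pi i\delta_r}$ and $e^{-2\pi i(\delta_r'+jr/N)}$. Thus $\mathcal M(\infty)=I$, and
\[
\mathcal M_+=\mathcal M_-J\Big(\frac{d_{r-1}^-d_r^+}{m_1^+}\Big)^{\sigma_3}\ \text{on }B_r,\qquad
\mathcal M_+=\mathcal M_-\Big(\frac{d_r^+}{d_r^-}e^{-2\pi ijr/N}\Big)^{\sigma_3}\ \text{on }\ell_r .
\]
At the endpoints $\mathcal M=\O(|y-e_r^\pm|^{-1/4})$, so $\det\mathcal M=1$ by Liouville's theorem.

Let $E_j=(m_1^+)^{1/2}e^{-ij(\pi+2\vt)/(2N)}$. In the part of $\hat D_r\cup C_{r+1}^+\cup C_{r+1}^-$ above or below $\ell_r$, put
\[
Y^D=E_j^{-\sigma_3}\,\mathcal M\,\bigg(\frac{E_j\,(e^{i\vt/N}z^{1/N})^j}{d_r^\pm}\bigg)^{\sigma_3}.
\]
Here $C_{N+1}^\pm=\emptyset$, and for $r=0,N$ the two signs agree. The relations above show that $Y^D$ is continuous across $\ell_r$ and has the required jumps. The $v_j$ stay in a compact set on which $\Theta\ne0$. So $Y^D$ and its inverse are $\O((1+|y|)^N)$ away from the endpoints, uniformly in $x$.

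In $\hat D_0$ we have $Y^Dy^{-j\sigma_3}=I+Y_1^{(j)}/y+\O(y^{-2})$. By Lemma \ref{recip},
\begin{equation}\label{Y1}
\big(Y_1^{(j)}\big)_{12}=C\,e^{ij(\pi+2\vt)/N}\,\frac{\theta_{j+1}}{\theta_j},\qquad
\big(Y_1^{(j)}\big)_{11}=C'-\frac12\partial_V\ln\theta_j .
\end{equation}
Here $C$ and $C'$ do not depend on $j$, and $C^{\pm1}$ are bounded.

\subsection{Local Parametrices}

Take a small fixed disc about $e=e_r^\pm$, and drop the indices of $\zeta$, $m$ and $\tilde m$. Let $\mathcal N=\tilde m^{-\sigma_3/2}$ in $\hat D_{r-1}$ and in the lens, and let $\mathcal N=\tilde m^{\sigma_3/2}$ in $\hat D_r$. Define $\mathcal N_0$ in the same way with $m$. The jumps of $Y\mathcal Ne^{-\vk\zeta\sigma_3}$ on the band, the right lip and the left lip are
\begin{equation}\label{airyjumps}
\bp0&-1\\1&1\ep,\qquad\bp1&-1\\0&1\ep,\qquad\bp1&0\\1&1\ep .
\end{equation}

The function $X=(\frac32\vk\zeta)^{2/3}$ is a conformal coordinate on the disc. On the right bank, right lip, left lip and left bank, $\Re\zeta$ has the signs $-,+,-,+$. So the three arcs lie, non-tangentially, in the three different sectors cut out by $\Re\zeta=0$.

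Among the three functions $e^{2\pi il/3}\mathrm{Ai}(e^{2\pi il/3}X)$, whose sum is zero, exactly one decays along each arc. Let $\mathsf A_B,\mathsf A_R,\mathsf A_L$ be the corresponding columns, each consisting of the function and its $X$-derivative. Put
\[
\Phi=(\mathsf A_R,-\mathsf A_B)\ \text{in }\hat D_{r-1},\qquad\Phi=(\mathsf A_R,\mathsf A_L)\ \text{in }C_r^\pm,\qquad\Phi=(-\mathsf A_B,\mathsf A_L)\ \text{in }\hat D_r .
\]
Then $\Phi$ has the jumps \eqref{airyjumps}. The asymptotics of the Airy function give
\[
\Phi\,e^{\vk\zeta\sigma_3}=\Phi_0\big(I+\O(X^{-3/2})\big).
\]
Here $\Phi_0$ is $X^{-\sigma_3/4}$ times a constant invertible matrix, and its only jump is $J$, on the band. Define
\[
Y^{(e)}=\big(Y^D\mathcal N_0\Phi_0^{-1}\big)\,\Phi\,e^{\vk\zeta\sigma_3}\mathcal N^{-1}.
\]
The factor in parentheses has no jumps and is $\O(|y-e|^{-1/2})$, so it is holomorphic. Thus $Y^{(e)}$ has exactly the jumps $G_Y$ in the disc, and $Y^{(e)}(Y^D)^{-1}=I+\O(\vk^{-1})$ on its boundary.

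\subsection{$R$-problem}

Let $Y^{app}$ be $Y^{(e)}$ in the $2N$ discs and $Y^D$ elsewhere. We seek $\hat Y=R\,Y^{app}$ with $R(\infty)=I$. The jump required of $R$ is $I+\O(\vk^{-1})$ on the circles. On the bands and lips outside the discs it is $I+\O(e^{-c\vk(1+|y|)})$ for some $c>0$, by \eqref{bandsign} and \eqref{lipsign}. There are no other jumps.

The contour is a finite union of Lipschitz arcs, and the jumps are analytic and unimodular. By the small norm theorem \cite[Theorem 8.1]{FIKN}, \cite{DKMVZ}, for large $\vk$ there is a bounded solution $R$ with $\det R=1$. On the ray $\arg y=\pi/4$,
\[
R=I+R_1/y+o(y^{-1}),\qquad R_1=\O(\vk^{-1}).
\]
This gives a solution $\hat Y$ of Riemann-Hilbert Problem \ref{YRHP} such that $\hat Y^{\pm1}$ grow at most polynomially.

\subsection{Asymptotic Analysis}

Keep $x$ fixed. The matrix $\mathcal E=Y\hat Y^{-1}$ is entire. It has order at most $1$, by Proposition \ref{canonical} and \eqref{S}.

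We estimate $Y$ on the rays $\arg y=\pm\frac\pi4,\pm\frac{3\pi}4$. Since $t/2-i\pi k/2=N\ln\vk+i\vt$, Proposition \ref{canonical}(3) and \eqref{S} give a constant $Q\ne0$, independent of $j$, with
\begin{equation}\label{rays}
f_0(j)\,e^{\vk S_0}=Q\lambda^j\big(1+\O(\lambda^{-1})\big),\qquad
\frac{\tilde\phi(j)}W\,e^{-\vk S_0}=\frac{h_j}{Q\lambda^{j+1}}\big(1+\O(\lambda^{-1})\big).
\end{equation}

On $\arg y=\pm\frac\pi4$ we have $\chi\to-\infty$, so these rays end in $\hat D_0$. There $e^{-\vk S_0}$ decays faster than any exponential. By \eqref{f1}, the second formula of \eqref{rays} therefore holds with $f_1$ in place of $\tilde\phi/W$.

The rays $\arg y=\pm\frac{3\pi}4$ end in $\hat D_N$. There $e^{\vk S_0}$ decays faster than any exponential, and $|e^{\vk S_N}|\asymp|We^{\vk S_0}|$. By \eqref{left} and \eqref{rays}, both $\mathbf f_Ne^{\vk S_N}$ and $\mathbf f_{N+1}e^{-\vk S_N}$ grow at most polynomially.

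So $\mathcal E$ grows at most polynomially on all four rays. By the Phragm\'en-Lindel\"of principle it is a polynomial. On $\arg y=\pi/4$ it has a limit, by \eqref{rays}, and hence
\[
\mathcal E=\diag\big(Q\vk^j,\ h_{j-1}/(Q\vk^j)\big).
\]

Compare the $(1,2)$ entries of $Y=\mathcal E\hat Y$ on this ray. We obtain
\[
h_j=Q^2\vk^{2j+1}\Big(\big(Y_1^{(j)}\big)_{12}+\O(\vk^{-1})\Big),\qquad 0\le j\le N .
\]
By \eqref{Y1}, this gives
\[
A_j=\frac{h_j}{h_{j-1}}=\vk^2e^{i(\pi+2\vt)/N}\,\frac{\theta_{j+1}\theta_{j-1}}{\theta_j^2}\big(1+\O(\vk^{-1})\big).
\]
Since $\vk^2e^{2i\vt/N}=(x/N)^2e^{-i\pi k/N}$, this is \eqref{as1}.

The recurrence \eqref{lax} gives $f_0(j+1)/f_0(j)=\lambda-b_j+\O(\lambda^{-1})$ on the same ray. Comparing the $(1,1)$ entries for $j$ and $j+1$, we find
\[
\frac{b_j}\vk=\big(Y_1^{(j)}\big)_{11}-\big(Y_1^{(j+1)}\big)_{11}+\O(\vk^{-1})=\frac12\partial_V\ln\frac{\theta_{j+1}}{\theta_j}+\O(\vk^{-1}).
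\]
By \eqref{flaschka}, this is \eqref{as2}. Both formulae extend to all $j$ by periodicity.

Finally, apply what has been proved with $\delta_0/2$ in place of $\delta_0$. If $x$ is large and satisfies the conditions of the theorem, then the meromorphic functions $A_j$ and $b_j$ are bounded in a punctured neighborhood of $x$. So $x$ is not a singularity. This completes the proof of Theorem \ref{result 2}. \qed

\end{document}
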